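# Preorder, inorder, postorder: a short disproof of Beck's three permutations conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The preorder, inorder and postorder traversals of a complete binary tree of height $d$ are three permutations with discrepancy at least $d/4$. The proof consists of one identity and one walk down the tree. This gives the Newman–Nikolov theorem with a larger leading constant. The same identity gives Franks's $\Omega(\sqrt{\log n})$ bound on root-mean-squared discrepancy, with three permutations in place of six.

## 1. Introduction

A *$k$-permutation family* $\mathcal A$ on an $n$-element set $V$ consists of the prefixes of $k$ linear orders of $V$. We include empty prefixes and count with multiplicity, so $|\mathcal A|=k(n+1)$. For a colouring $\chi:V\to\{\pm1\}$, write $\chi(S)=\sum_{v\in S}\chi(v)$, and define

$$
\operatorname{disc}(\mathcal A)=\min_\chi\max_{S\in\mathcal A}|\chi(S)|,
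\qquad
\operatorname{disc}_2(\mathcal A)=\min_\chi\Big(\frac1{|\mathcal A|}\sum_{S\in\mathcal A}\chi(S)^2\Big)^{1/2}.
$$

Beck conjectured that every 3-permutation family has discrepancy $O(1)$. The conjecture is often stated for intervals. Since prefixes are intervals, lower bounds on $\operatorname{disc}$ apply to that version too.

### Previous results

Newman and Nikolov [8] disproved the conjecture; see also Newman, Neiman and Nikolov [7]. For $n=3^d$ they constructed three permutations with discrepancy at least $\frac13\log_3 n+1\approx0.21\log_2 n$. Their proof is a simultaneous induction on the maxima and minima of sums of prefixes and of suffixes, with a case analysis.

Franks [3] gave a simpler analysis of the same permutations, with a smaller constant. He passes to six permutations, encodes their prefix sums by a matrix seminorm, compares it with a Frobenius norm, analyses a game on matrices, and then returns to three permutations. With a further martingale and cancellation argument, he shows that the six permutations have $\operatorname{disc}_2=\Omega(\sqrt{\log n})$.

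These are the two disproofs cited in the 2026 account of Bansal and Nikolov [1, §2.7], and I know of no other. For fixed $k$, both orders of magnitude are optimal: $\operatorname{disc}=O(\log n)$ by [2, 10], and $\operatorname{disc}_2=O(\sqrt{\log n})$, see [3].

### What is new

We use a different example. Consider a binary tree with root $v$, left subtree $L$ and right subtree $R$. Its three standard traversals list the vertices recursively as

$$
\text{preorder: } v,L,R;\qquad \text{inorder: } L,v,R;\qquad \text{postorder: } L,R,v.
$$

**Theorem 1.** *Take the complete binary tree with $2^d$ leaves and $n=2^{d+1}-1$ vertices. Let $\mathcal T_d$ be the 3-permutation family given by its preorder, inorder and postorder. Then*

$$
\text{(a)}\quad \operatorname{disc}(\mathcal T_d)\ge \frac d4,
\qquad\qquad
\text{(b)}\quad \operatorname{disc}_2(\mathcal T_d)\ge\frac{\sqrt d}{6}.
$$

Part (a) proves the main theorem of [8] and [3, Theorem 1.1], and raises the coefficient of $\log_2 n$ from about $0.21$ to $0.25$. Part (b) strengthens Franks's root-mean-squared theorem from six permutations to three. The complete proof is in Section 2 and uses no outside result.

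Signed sums along the paths of a binary tree are a known source of large discrepancy. The greedy walk used below appears in Kunisky [4], and the random walk in Li and Nikolov [6]. Pálvölgyi [9] has an earlier, related construction. Rearranging a tree from left to right is also a known device in harmonic analysis; see [5, Lemma 2.3]. The new observation is identity (1), which expresses each signed path sum through one prefix of each traversal.

## 2. Proof of Theorem 1

Fix a colouring $\chi$. For a leaf $x$, let $A_x$, $B_x$, $C_x$ be the sets of vertices strictly before $x$ in preorder, inorder and postorder, respectively. A vertex $v\neq x$ belongs to these prefixes as follows.

| | $v\in A_x$ | $v\in B_x$ | $v\in C_x$ |
|---|:-:|:-:|:-:|
| $x$ is in the left subtree of $v$ | yes | no | no |
| $x$ is in the right subtree of $v$ | yes | yes | no |

If $v$ is not an ancestor of $x$, it belongs to all three prefixes or to none. Indeed, $v$ and $x$ then lie in different subtrees of their lowest common ancestor, and every traversal lists the left subtree before the right one. Therefore

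$$
\chi(A_x)-2\chi(B_x)+\chi(C_x)=\sum_{v\text{ above }x}\pm\chi(v). \tag{1}
$$

The sum runs over the $d$ proper ancestors of $x$. The sign is $+$ if the path from the root to $x$ turns left at $v$, and $-$ if it turns right.

**(a)** Walk down from the root, turning left at vertices coloured $+1$ and right at vertices coloured $-1$. At the leaf $x$ that we reach, the right side of (1) equals $d$. So one of $|\chi(A_x)|$, $|\chi(B_x)|$, $|\chi(C_x)|$ is at least $d/4$. ∎

**(b)** Walk down by tossing a fair coin at each vertex, so that $x$ is a uniformly random leaf. Given the earlier tosses, each term on the right of (1) is equally likely to be $+1$ or $-1$. The sum therefore has second moment $d$. By Cauchy–Schwarz, with $1^2+2^2+1^2=6$,

$$
d\le \frac{6}{2^d}\sum_{\text{leaves }x}\big(\chi(A_x)^2+\chi(B_x)^2+\chi(C_x)^2\big)
\le\frac6{2^d}\sum_{S\in\mathcal T_d}\chi(S)^2 .
$$

The second inequality holds because distinct leaves give distinct prefixes in each order. Since $|\mathcal T_d|=3(n+1)=6\cdot2^d$, the mean of $\chi(S)^2$ is at least $d/36$. ∎

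**Example.** For $d=2$, with the vertices numbered from left to right, the three permutations are

$$
4\,2\,1\,3\,6\,5\,7,\qquad 1\,2\,3\,4\,5\,6\,7,\qquad 1\,3\,2\,5\,7\,6\,4 .
$$

If $\chi(4)=1$ and $\chi(2)=-1$, the walk ends at $x=3$. Identity (1) then reads

$$
\chi(\{4,2,1\})-2\chi(\{1,2\})+\chi(\{1\})=\chi(4)-\chi(2)=2.
$$

**Every $n$.** Given $n\ge1$, take the largest $d$ with $2^{d+1}-1\le n$, and append the spare elements to the end of all three orders. All the old prefixes remain, and the number of prefixes at most doubles. Thus $\operatorname{disc}\ge d/4\ge\frac14\log_2 n-\frac12$ and $\operatorname{disc}_2\ge\sqrt{d/72}$.

**Six permutations.** Adding any three further orders to $\mathcal T_d$ doubles the number of prefixes. The resulting 6-permutation family has $\operatorname{disc}_2\ge\sqrt{d/72}$, which gives Franks's root-mean-squared theorem as he states it.

## Appendix. The Newman–Nikolov permutations

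Theorem 1 does not depend on this appendix. We include it to show that the bounds for the particular permutations studied in [3, 8] also have short proofs.

For $i\in\mathbb Z_3$, let $<_i$ be the lexicographic order on $\mathbb Z_3^d$ in which the digits are ranked $i,\ i+1,\ i+2$. The prefixes of these three orders form the Newman–Nikolov family $\mathcal N_d$, on $n=3^d$ points.

**Proposition 2.** *For $d\ge1$,*

$$
\text{(a)}\quad\operatorname{disc}(\mathcal N_d)\ge \frac d3+1,\qquad\qquad
\text{(b)}\quad\operatorname{disc}_2(\mathcal N_d)\ge\sqrt{d/18}.
$$

Part (a) is the exact bound of [8]. The proof uses their induction hypothesis, merged into one inequality so that suffixes are not needed. Part (b) uses Franks's martingale, with an exact recursion in place of his cancellation argument. It implies the $\Omega(\sqrt d)$ bound for his six permutations, which include these three.

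*Proof.* Fix $\chi$ and let $s$ be its total. Split $\mathbb Z_3^d$ into three blocks according to the first digit. Each block carries a copy of $\mathcal N_{d-1}$. The block totals $s_0,s_1,s_2$ are odd, hence nonzero. Block $j-1$ precedes block $j$ in exactly two of the three orders, and block $j+1$ precedes block $j$ in exactly one.

**(a)** We show by induction on $d\ge0$ that there are three prefixes, one from each order, whose $\chi$-values sum to at least

$$
d+2+\min(s,2s).
$$

This suffices: after negating $\chi$ if necessary we have $s\ge1$, and the sum is then at least $d+3$.

For $d=0$, take three full prefixes if $s=1$, and three empty ones if $s=-1$.

For $d\ge1$, apply the hypothesis inside block $j$, and extend each of the three prefixes by the blocks that precede block $j$ in its order. The resulting sum is at least

$$
d+1+\min(s_j,2s_j)+2s_{j-1}+s_{j+1}
=d+1+\min(s+s_{j-1},\ 2s-s_{j+1}).
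$$

By integrality, it is enough to choose $j$ so that the last minimum exceeds $\min(s,2s)$. If the block totals are all positive, both entries exceed $s$. If they are all negative, both exceed $2s$. Otherwise some negative total is followed cyclically by a positive one, so we can choose $j$ with $s_{j+1}<0<s_{j+2}=s_{j-1}$. Then the first entry exceeds $s$ and the second exceeds $2s$.

**(b)** For a uniformly random $x\in\mathbb Z_3^d$, put

$$
Y=\sum_{i\in\mathbb Z_3}\Big(\chi(\{y:y<_ix\})-\chi(\{y:y>_ix\})\Big).
$$

Let $Y_j$ be the same quantity computed inside block $j$. When $x$ lies in block $j$, we have $Y=Y_j+s_{j-1}-s_{j+1}$. Since $Y=0$ when $d=0$, induction gives $\mathbb EY=\mathbb EY_j=0$. Using $\sum_j(s_{j-1}-s_{j+1})^2=3\sum_js_j^2-s^2$, we obtain

$$
\mathbb EY^2+\frac{s^2}3=\frac13\sum_j\Big(\mathbb EY_j^2+\frac{s_j^2}3\Big)+\frac89\sum_js_j^2 .
$$

The last term is at least $8/3$, so $\mathbb EY^2+s^2/3\ge8d/3$ by induction. Hence

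$$
\mathbb E(Y+3s)^2=\mathbb EY^2+9s^2\ge \frac{8d}3.
$$

Now $Y+3s=\sum_i\big(\chi(\{y:y<_ix\})+\chi(\{y:y\le_ix\})\big)$ is a sum of six prefix values. As $x$ varies, each member of $\mathcal N_d$ occurs at most twice. Cauchy–Schwarz gives

$$
\frac{8d}3\le\frac{12}{n}\sum_{S\in\mathcal N_d}\chi(S)^2.
$$

Since $|\mathcal N_d|=3(n+1)\le4n$, the mean of $\chi(S)^2$ is at least $d/18$. ∎
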